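\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\eps}{\varepsilon}

\title{Biembeddings of cycle systems, and the Alspach and Oberwolfach problems on surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Take two lists of $2$-regular graphs, each graph having at most $v$ vertices and each list having $\binom v2$ edges. We show that if $v$ is odd and large, then $K_v$ has a face $2$-colourable embedding whose two colour classes split into copies of the graphs in the two lists. The surface can always be taken non-orientable, and it can be taken orientable exactly when Euler's formula allows. The analogous statement without the $2$-colouring holds for all large $v$. In particular, we determine all but finitely many of the pairs $(v,k)$ for which two $k$-cycle systems of order $v$ biembed, and the systems can be made resolvable whenever $k$ divides $v$. We also show that if there are $t$ faces, then the number of non-isomorphic embeddings is $v^{v^2-2t+o(v^2)}$.
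\end{abstract}

\section{Introduction}

A \emph{$k$-cycle system} of order $v$ is a set of $k$-cycles whose edges partition $K_v$. It is \emph{resolvable} if its cycles can be grouped into $2$-factors. Two cycle decompositions of a graph \emph{biembed} if they are the colour classes of a face $2$-colourable embedding in a closed surface. Every face in this paper is a disc bounded by a cycle, and we identify the face with that cycle. The basic problem is to decide which face lengths can occur.

For $k=3$ the answer goes back to the Map Colour Theorem. Orientable biembeddings exist exactly when $v\equiv3,7\pmod{12}$, and non-orientable ones exactly when $v\equiv1,3\pmod6$ and $v\geq9$; see \cite{R,GK} and the survey \cite{GG}. Ellingham and Stephens \cite{ES} treated Hamilton cycles in non-orientable surfaces, and Griggs and McCourt \cite{GM} treated $k=(v-1)/2$. Without the $2$-colouring, quadrangular embeddings of $K_v$ are dealt with in \cite{Liu}, and the face lengths of minimum genus embeddings in \cite{Sun}. Ellingham and Ellis-Monaghan \cite{EE} prescribe one colour class when the other consists of one or two circuits.

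Archdeacon \cite{A} introduced Heffter arrays to reach other lengths; see also \cite{DM}. Cavenagh, Donovan and Yaz{\i}c{\i} \cite{CDY} drew attention to the spectrum of biembeddable $k$-cycle systems and to the case of varying lengths. They constructed many orientable biembeddings with $v=2nk+1$, $n\equiv1\pmod4$ and $k\equiv3\pmod4$, under further conditions on $n$. Families with $n\equiv3\pmod4$ and $k\equiv1\pmod4$ were found recently in \cite{PKY}. For lower bounds on the number of biembeddings see \cite{CDY,CP}; for triangles, bounds of the form $v^{cv^2}$ are known for certain $v$ \cite{GG2}.

When there is no surface, much more is known. A \emph{$(v,m)$-list} is a list of $2$-regular graphs, each with at most $v$ vertices, having $m$ edges in total. A set of cycles \emph{realises} the list if it can be partitioned into parts, one for each member $F$, such that the part for $F$ consists of vertex-disjoint cycles forming a copy of $F$. The solutions of Alspach's problem and of the generalised Oberwolfach problem read as follows.

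\begin{theorem}{\rm\cite{BHP,GJKKO,KS}}\label{known}
Let $v$ be odd. A $(v,\binom v2)$-list is realised by a cycle decomposition of $K_v$ if all its members are single cycles, or if $v$ is large and all its members have $v$ vertices.
\end{theorem}

On a surface there is one further condition.

\begin{lemma}\label{necessary}
Suppose that a $d$-regular graph of order $v$ has an embedding with $t$ faces. If the embedding is face $2$-colourable, then $d$ is even. If it is orientable, then $v-dv/2+t$ is even.
\end{lemma}

\begin{proof}
The colours alternate around each vertex, and an orientable closed surface has even Euler characteristic.
\end{proof}

Our main results are the following three theorems. The first carries both parts of Theorem~\ref{known} over to surfaces.

\begin{theorem}\label{main}
There are $\gamma>0$ and $v_0$ such that the following holds for every $d$-regular graph $G$ of order $v\geq v_0$ with $d\geq(1-\gamma)v$.
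\begin{itemize}
\item[\rm(a)] Every $(v,dv)$-list is realised by the faces of a non-orientable embedding of $G$.
\item[\rm(b)] If $d$ is even, then any two $(v,dv/2)$-lists are realised by the two colour classes of a face $2$-colourable non-orientable embedding of $G$.
\end{itemize}
In both cases there is also an orientable embedding of this kind if and only if $v-dv/2+t$ is even, where $t$ is the total number of cycles.
\end{theorem}

For example, a large $K_v$ has an embedding whose faces are cycles of any lengths between $3$ and $v$ with sum $v(v-1)$. It has an orientable embedding with all faces Hamilton cycles exactly when $v\equiv2,3\pmod4$. Since $v_0$ does not depend on the lengths, the next theorem leaves only finitely many pairs $(v,k)$ undecided.

\begin{theorem}\label{spectrum}
Let $v$ be odd and sufficiently large, and let $k$ be a divisor of $\binom v2$ with $3\leq k\leq v$. Then some two $k$-cycle systems of order $v$ biembed in a non-orientable surface. Some two biembed in an orientable surface if and only if $v\equiv3\pmod4$. If $k$ divides $v$, both systems may be taken resolvable.
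\end{theorem}

\begin{theorem}\label{count}
Let $G=K_v$, and fix the lists and the orientability in a case where Theorem~\ref{main} gives an embedding. Then the number of non-isomorphic such embeddings is $v^{v^2-2t+o(v^2)}$, uniformly in the lists. For biembeddings of $k$-cycle systems this is $v^{(1-2/k+o(1))v^2}$.
\end{theorem}

The constant $v_0$ is very large, and our biembeddings, unlike those from Heffter arrays, need not be cyclic or orthogonal. We also do not settle the conjecture that every two Steiner triple systems of the same order $v\geq9$ biembed after relabelling \cite{BGG}. Example~\ref{pairs} shows that its analogue for $4$-cycle systems is false.

The difficulty is to make the faces at every vertex close up into a single disc. In Section~\ref{partial} we place a few faces in advance, containing switches that can merge discs. In Section~\ref{tiling} we complete them so that every disc meets a switch, by requiring random labels to increase around each vertex. Theorems~\ref{main} and~\ref{spectrum} follow in Section~\ref{finish}, and Theorem~\ref{count} in Section~\ref{number}.

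The completion rests on Keevash's theorem on coloured designs \cite{K2,K3}. Encoding $2$-factors by wheels, and long cycles by short paths with linked ends, is adapted from Keevash and Staden \cite{KS}; see also \cite{GJKKO}. Our trades generalise Pasch switches, and we correct fractional decompositions by local moves in the spirit of \cite{BKLMO}.

Throughout, $\ell$ and $r$ are integers, $L=\ell^2$, and constants are chosen from right to left so that
\[1/v,\ \gamma\ \ll\ 1/r\ \ll\ \beta\ \ll\ \eps=1/\ell\ \ll\ 1.\]
We let $h\geq2L+2$ be given by Theorem~\ref{keevash} with $q=2^{2L}$, so $h$ depends only on $\ell$. The constants in $O$, $\Omega$ and $\Theta$ are absolute. With a subscript $\ell$ they may depend on $\ell$, and with a star on $\ell$, $\beta$ and $r$.

\section{Partial embeddings with switches}\label{partial}

Fix $G$, with vertex set $V$, and the lists in Theorem~\ref{main}. In case (a) there is one \emph{class} and we put $\rho=1$. In case (b) there are two classes, one for each list, and $\rho=1/2$. Replace each edge by two opposite arcs. We shall first partition the arcs into directed cycles realising the lists, with opposite arcs in different classes in case (b).

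A \emph{corner} $axb$ at $x$ is a subpath $a\to x\to b$ of one of the cycles or paths placed so far. The \emph{link} of $x$ is the digraph on $N_G(x)$ with an arc $a\to b$ for each corner $axb$. Once all cycles are placed, attach a disc to each and split every vertex into one vertex for each cycle of its link. The result is a union of orientable closed surfaces. So we have an orientable embedding of $G$ if every link is a single cycle. Likewise, undirected cycles covering each edge twice give an embedding if every undirected link is a single cycle.

In this section every component of every link will be a directed path, possibly a single vertex. We call it a \emph{segment}. To \emph{cross} two corners $axb$ and $a'xb'$ is to replace them by $axb'$ and $a'xb$. This merges two link cycles or splits one. To \emph{twist} them is to replace them by the undirected corners $axa'$ and $bxb'$.

\subsection{Bundles and random reservations}

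Call the members of the lists \emph{bundles}, and let $s_f$ be the order of the bundle $f$. It is \emph{small} if $s_f\leq v/2$. By taking disjoint unions we may assume that each class has at most one small bundle. There are then at most $2v+2$ bundles.

The \emph{type} of a cycle is its length if this is at most $L$, and $\infty$ otherwise. The \emph{profile} of $f$ is the set of types whose cycles cover at least $\eps v/L$ vertices of $f$. Cycles of other types cover at most $\eps v$ vertices of $f$.

Partition $V$ into \emph{blocks}, namely $\lfloor v/3\rfloor$ ordered \emph{twin pairs} $(y,y^*)$ and singletons. A vertex is thus of one of three \emph{kinds}: first, second or single. An edge $yy^*$ is a \emph{twin edge}.

By the theorem of Sauer and Spencer \cite{SS}, two graphs of order $n$ whose maximum degrees satisfy $2\Delta_1\Delta_2<n$ have edge-disjoint copies in $K_n$. Use it to place the small bundles edge-disjointly in $G$, avoiding twin edges. Direct their cycles, and write $S_f$ for their vertex sets. Now make the following independent random choices.
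\begin{itemize}
\item[(i)] Each other bundle $f$ gets a uniformly random set $S_f\subseteq V$ of size $s_f$.
\item[(ii)] In case (b), the two arcs on each pair of vertices get the two classes in random order.
\item[(iii)] Each pair of vertices is \emph{reserved} with probability $\beta$. If it is, a uniformly random one of its arcs is called \emph{open}, and a uniformly random subset of its two ends is called \emph{live}.
\item[(iv)] Each pair $(f,B)$ of a bundle and a block is \emph{kept} with probability $\beta$, \emph{requested} with probability $\beta$, and otherwise \emph{free}.
\end{itemize}
Cancel the reservation of non-edges, twin edges and edges of small bundles.

With high probability each vertex lies in $\rho d\pm v^{2/3}$ of the sets $S_f$ of each class. If $x$ lies in more than $\rho d$ of them, then some $x'$ lies in fewer, and at least two of these sets contain $x$ but not $x'$. Replace $x$ by $x'$ in one that does not belong to a small bundle. Repeat until every vertex lies in exactly $\rho d$ sets of each class. Each vertex takes part in $O(v^{2/3})$ replacements.

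A bundle that is not small is \emph{rare} if it underwent more than $v^{5/6}$ replacements, or if fewer than $\eps2^{-L}v$ bundles of its class share its profile. Otherwise it is \emph{common}. There are $O(\eps v)$ rare bundles. The common bundles of one class and one profile, if there are any, form a \emph{group}. Each group has at least $\eps2^{-L-1}v$ members.

We fix an outcome with the following properties.
\begin{itemize}
\item[{\bf T1.}] Let $S$ be $V$, or $S_f$ for a common bundle. Given a class and $j\leq4$ distinct vertices, each with a direction, $\rho^j|S|+o(v)$ vertices of $S$ are joined to them in these directions by arcs of $K_v$ of that class. Also $S$ contains at least $v/13$ twin pairs.
\item[{\bf T2.}] For each group $W$ and each set $A$ of $j\leq h$ vertices,
\[\sum_{f\in W,\ A\subseteq S_f}\frac1{s_f}=\sum_{f\in W}\frac{s_f^{j-1}}{v^j}+o(1).\]
In particular, $A\subseteq S_f$ for at least $2^{-j}|W|-o(v)$ bundles $f\in W$.
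\item[{\bf T3.}] Each vertex lies on at most $2\beta v$ reserved edges. Each bundle and each block lies in $O(\beta v)$ pairs that are not free.
\item[{\bf T4.}] The following hold for some $\omega_0=\omega_0(\ell,\beta)>0$.

Let $B$ range over the twin pairs, or over the singletons. For each of at most $h$ vertices, prescribe the outcomes of (ii) and (iii) for its edge to the vertex of a specified kind in $B$. For each of at most $h$ common bundles $f$, require $B\subseteq S_f$ and prescribe the outcome of (iv) for $(f,B)$. Then at least $\omega_0v$ blocks $B$ meet all the requirements.

Given at most $h$ blocks, each with a prescribed outcome of (iv), every group has at least $\omega_0v$ bundles $f$ with these outcomes such that $S_f$ contains these blocks.
\end{itemize}
Before the cancellations and replacements, these are polynomially many instances of the Chernoff bounds for binomial and hypergeometric variables. The cancellations change the counts in T4 by $O(h\gamma v)+o(v)$, and the replacements change each count by $o(v)$. So such an outcome exists.

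\subsection{Switches and strands}

An edge of $G$ is \emph{fresh} if it is neither reserved nor a twin edge, and neither of its arcs has been used. In case (b), when a bundle uses an arc of a fresh edge, we reset the class of that arc to the class of the bundle, and give the opposite arc the other class. We do the same for the arcs of the small bundles.

A \emph{piece} of type $k\leq L$ is a directed $k$-cycle. A piece of type $\infty$ is a directed path with $\ell$ arcs from some $y$ to its twin $y^*$. Each piece is assigned to a bundle $f$, and the pieces of $f$ are vertex-disjoint and lie in $S_f$. For each class fix one group and one type in its profile. All pieces in this subsection have these types and are assigned to these groups.

Let $P$ be a directed path with one or two arcs. A piece \emph{through} $P$ contains $P$, in its middle if the type is $\infty$. Its other edges are fresh, and its other vertices are \emph{new}, meaning distinct from the other vertices of the configuration being built.

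\medskip\noindent\emph{Wires.}
Suppose that one segment at $x$ ends with $a$ and another starts with $b$. To \emph{wire} the first to the second, take new vertices $c,c'$, joined to $x$ by fresh edges, and add pieces through $axc$, $cxc'$ and $c'xb$. In case (b) their classes must alternate, so if $a\to x$ and $x\to b$ have different classes we use two pieces, through $axc$ and $cxb$. The two segments become one. In other links a wire only creates new segments or lengthens old ones along fresh edges. Wiring a corner always means wiring the segment that currently contains it.

To \emph{couple} two pairs of corners at $x$, wire the two corners of the first pair to the two corners of the second, one to each. This gives two segments. If both pairs are now crossed, we again have two segments, with the same first and last vertices paired as before. If instead one pair is crossed and the other twisted, we get a path joining the two first vertices and a path joining the two last vertices. We call this \emph{twisting the two segments}.

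\medskip\noindent\emph{Trades.}
A \emph{trade} has distinct vertices $a$, $b$, $x_i$, $u_i$ and four bundles $f_i$ of the first class, where $i\in\mathbb Z_4$. The bundle $f_i$ gets pieces through
\[x_i\,a\,u_i\qquad\text{and}\qquad x_{i+1}\,b\,u_{i+3}.\]
To \emph{perform} the trade, interchange $a$ and $b$ in each $f_i$. This preserves the set of arcs used, and the vertex set and cycle lengths of every bundle. It crosses one pair of corners at each $x_i$ and each $u_i$. At $a$ it replaces the corners $x_iau_i$ by the corners $x_iau_{i+2}$, so it crosses two pairs, and the same happens at $b$. As part of the trade, we couple the two pairs at $a$ and the two pairs at $b$.

\medskip\noindent\emph{Switches.}
A \emph{switch from $x$ to $x'$} consists of two trades, the second written with primes, using eight bundles. We take $x_0=x$, $x_0'=x'$, $x_i'=x_i$ for $i\neq0$, and $u_i'=u_{i+1}$ for all $i$. All other vertices are distinct. The two trades are edge-disjoint even when the pieces are triangles: the third edges $x_iu_j$ have $j-i$ even in the first trade and odd in the second. At each of the seven shared vertices we couple the two pairs of corners. Hence:
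\begin{itemize}
\item[{\bf S1.}] Performing both trades crosses one pair of corners at $x$ and one pair at $x'$. In other links it only rearranges the interiors of segments.
\end{itemize}

A \emph{twister at $x$} is built in the same way with two changes. We take $x_0=x_0'=x$ and couple the two pairs there as well. We also replace the piece through $x_0au_0$ by a piece through $u_0ax_0$. Performing the trades still preserves the edges used by each class, and the vertex set and cycle lengths of every bundle. The three crossings that involved the reversed piece, at $x_0$, $a$ and $u_0$, are now twists. Hence:
\begin{itemize}
\item[{\bf S2.}] Performing a twister twists two segments at each of $x$, $a$ and $u_0$. Apart from this it only rearranges the interiors of segments in the undirected links.
\end{itemize}

\noindent\emph{Strands.}
Write $V=\{z_1,\dots,z_v\}$, with indices modulo $v$, and put $T=\lceil2\beta v\rceil$. We place the following in three rounds.

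First place a twister at $z_1$. New vertices in the next two rounds are chosen outside it.

Second, for every $i$ place switches $g_{i,1},\dots,g_{i,T-1}$ from $z_i$ to $z_{i+1}$. Place a piece through each arc of each twin edge. For each reserved edge $xy$ with at least one live end, place a piece through the arc that is not open. If $x$ is live, the corner of this piece at $x$ is a \emph{stub}. It is an \emph{initial} stub if it starts with $y$, and a \emph{final} stub if it ends with $y$.

Third, at each $z_i$ form $T$ segments, called \emph{strands}. Strand $s$ is obtained by wiring together the following, in this order:
\begin{itemize}
\item at most one initial stub;
\item if $i=1$ and $s\leq2$, one of the two segments of the twister;
\item if $s\leq2$, one corner from each of $g_{i-1,1},\dots,g_{i-1,T-1}$;
\item one corner from each of $g_{i,s-1}$ and $g_{i,s}$, where these exist;
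\item at most one final stub.
\end{itemize}
Each stub, each of these corners and each of the two twister segments is used exactly once. There is room for all the stubs by T3.

\begin{lemma}\label{place}
All this can be done using only free pairs $(f,B)$, with $O_\ell(\sqrt\beta v)$ pieces at each vertex and in each bundle.
\end{lemma}

\begin{proof}
There are $O(\beta v^2)$ configurations to place. Each has size $O_\ell(1)$ and at most three vertices fixed in advance, its roots. The only arcs between roots are the prescribed ones, and these are unused and distinct. Indeed, the edges wired in the third round join a root of an earlier configuration to one of its non-roots, and are wired only at the root.

Place the configurations in turn. Choose the new vertices one at a time, or as a twin pair for the ends of a path, so that all new edges are fresh. Then choose distinct bundles from the fixed groups. Each must contain the at most $2L+2$ vertices that it is to receive, and these must be free and unused in it. Never choose a vertex or bundle that has already been chosen $\sqrt\beta v$ times; this excludes $O_\ell(\sqrt\beta v)$ of them.

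A vertex is a root $O(\beta v)$ times in the first two rounds. So it then lies on $O_\ell(\sqrt\beta v)$ used edges, and is a root $O_\ell(\sqrt\beta v)$ times in the third round. Thus the stated bounds hold throughout, and each choice has $O_\ell(\sqrt\beta v)$ forbidden options. By T2 it has $\Omega_\ell(v)$ options in all.
\end{proof}

\subsection{The uncovered part}

Place each rare bundle $f$ on its set $S_f$, using fresh edges, and direct its cycles. The Sauer--Spencer theorem applies, since each vertex lies on $O(\eps v)$ pairs that are not fresh edges.

Next consider a common bundle $f$. Place its cycles whose types are outside its profile. If $\infty$ is in its profile, we need $\lfloor m/(\ell+2)\rfloor$ pieces of type $\infty$ for each cycle of length $m>L$. For each piece not yet placed choose a twin pair $(y,y^*)$ in $S_f$, and call $(f,y)$ a \emph{request}. Include every twin pair $B\subseteq S_f$ with $(f,B)$ requested; there is room for these and for the earlier pieces, as $\beta\ll\eps$. Now join the pieces and requests of each cycle cyclically by directed paths of length at least $2$, the \emph{connectors}. Choose their lengths so that the cycle will have length $m$ when every request is filled by a piece.

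These steps involve at most $5\eps v$ vertices of each bundle. We choose them greedily among the free and unused vertices of $S_f$, using fresh edges and avoiding vertices already chosen $10^4\eps v$ times. At most $v/500+O(\eps v)$ options are forbidden at each choice, so T1 leaves one available.

In case (b), the arcs of the first class now orient $G$ with imbalance $O(\eps v)$ at each vertex. While $x$ has too large an outdegree and $x'$ too small an outdegree, interchange the classes on two fresh edges forming a path $x\to y\to x'$ of the first class. By T1 there are at least $v/5$ choices of $y$. Taking the least used one, we change $O(\eps v)$ edges at each vertex. Thus, in either case, each class has indegree and outdegree $\rho d$ everywhere.

Fix a class, and let $D$ be the digraph of its unused arcs. For a common bundle $f$ of this class, let $X_f$ be the set of unused vertices of $S_f$; the vertices of requests count as used. For each finite $k$ in its profile, let $n_{f,k}=\Omega_\ell(v)$ be the number of $k$-cycles still to be placed. Let $n_{f,\infty}$ be its number of requests. Take a set $U$ of $v$ additional points, and for each $f$ choose random disjoint subsets $U_{f,k}\subseteq U$ of sizes $n_{f,k}$. The \emph{resources} are
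\begin{itemize}
\item the arcs of $D$;
\item the \emph{spokes} $(f,x)$ with $x\in X_f$;
\item the requests $(f,y)$;
\item the \emph{tokens} $(f,u)$ with $u\in U_{f,k}$ for some $k$.
\end{itemize}
A \emph{tile} of $f$ is either a directed $k$-cycle in $D[X_f]$ together with its $k$ spokes and a token from $U_{f,k}$, or a request $(f,y)$ together with a path of length $\ell$ in $D$ from $y$ to $y^*$ through $X_f$ and its $\ell-1$ spokes. We require the vertices to lie in distinct blocks, except for $y$ and $y^*$. A \emph{tiling} is a partition of the resources into tiles. It completes all bundles of the class.

Each segment has two \emph{contacts}, its \emph{entry} and its \emph{exit}. An unused arc $x\to y$ carries the entry of the segment at $x$ that starts with $y$, and the exit of the segment at $y$ that ends with $x$. A request with connector arcs $a\to y$ and $y^*\to b$ carries the exit of the one-vertex segment $a$ at $y$, and the entry of the one-vertex segment $b$ at $y^*$. Every corner created by a tile joins an exit to an entry. A contact is \emph{live} if its segment is a strand. On the open arc of a reserved edge, the live contacts are exactly those at live ends.

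Regard the resources as the arcs of a digraph $J$ whose vertices are the blocks, the common bundles of the class and the points of $U$. Spokes, requests and tokens are directed away from their bundles. The \emph{parts} of $J$ are the set of twin pairs, the set of singletons, the groups and $U$. The \emph{shape} of a resource records which of the four sorts it is, together with the following: for an arc, the kinds of its ends and which contacts are live; for a spoke, the group and the kind; for a request, the group; for a token, the group and $k$.

\begin{lemma}\label{state}
No link contains a cycle, and the following hold for each class.
\begin{itemize}
\item[{\bf P1.}] Each vertex lies on $O(\eps v)$ edges that have been used or have had their classes changed. Each set $S_f\setminus X_f$ has size $O(\eps v)$, and each vertex lies in $O(\eps v)$ of these sets. No arc of $D$ lies within a block.
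\item[{\bf P2.}] The outdegree of $x$ in $D$ is the number of spokes at $x$ plus the number of requests with $y=x$. Its indegree is the number of spokes at $x$ plus the number of requests with $y^*=x$.
\item[{\bf P3.}] $|X_f|=\sum_{k\leq L}kn_{f,k}+(\ell-1)n_{f,\infty}$.
\item[{\bf P4.}] Let $Y$ be a part of $J$. For each of at most $h$ distinct vertices of $J$, prescribe a possible shape and direction for a resource between it and $Y$. Then at least $\omega_1v$ vertices of $Y$ are joined to all of them as prescribed, where $\omega_1=\omega_1(\ell,\beta)>0$. Moreover, the joining resources can be chosen so that their non-live contacts belong to distinct segments.
\end{itemize}
\end{lemma}

\begin{proof}
No step closed a cycle in a link, and P1 and P3 hold by construction. For P2, the vertex $x$ lies in $\rho d$ bundles of the class, and each needs one arc out of $x$ and one arc into $x$.

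For P4 use only open arcs, spokes from kept pairs, requests from requested pairs, and tokens. None of these has been used. The count therefore follows from T4 and the Chernoff bounds for the sets $U_{f,k}$, which we fix accordingly. Finally, a segment containing two reserved edges is a strand, and the segments at a request consist of one connector edge each.
\end{proof}

\section{Tilings in which every link cycle contains a strand}\label{tiling}

This section is devoted to the following theorem.

\begin{theorem}\label{complete}
Each class has a tiling such that, once these tilings are added, every cycle of every link contains a strand.
\end{theorem}

\subsection{An existing result on coloured designs}

We use the following special case of \cite[Theorem 7.4]{K3}, which is derived there from \cite{K2}; see \cite[Section 3]{KS} for an account of its hypotheses. To obtain this form, pad the members of $\mathcal H$ with isolated vertices and use the complete partite complex. Condition K3 implies vertex-extendability, and divisibility at pairs is automatic. The \emph{degree vector} of a vertex lists its indegree and outdegree in each colour.

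\begin{theorem}{\rm\cite{K3}}\label{keevash}
For every $q$ there is $h$ such that for all $N$ and $\omega>0$ there is $\delta>0$ for which the following holds when $n$ is large.

Let $J$ be a digraph with arcs coloured by $N$ colours, parallel arcs having different colours. Let its vertex set be divided into at most $q$ parts of sizes between $n/q$ and $n$. Let $\mathcal H$ be a family of coloured oriented graphs with at most $q$ vertices, each vertex being assigned to a part. Suppose that every colour occurs in $\mathcal H$, and that all arcs of any one colour, in $J$ and in $\mathcal H$, go from one fixed part to one fixed part. Then $J$ decomposes into copies of members of $\mathcal H$, respecting colours and parts, if the following hold.
\begin{itemize}
\item[{\bf K1.}] The vector counting the arcs of $J$ of each colour is an integer combination of the corresponding vectors of members of $\mathcal H$. The degree vector of each vertex of $J$ is an integer combination of degree vectors of vertices of members of $\mathcal H$ assigned to its part.
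\item[{\bf K2.}] Every copy $P$ in $J$ of a member of $\mathcal H$ can be given a weight between $\omega n^{2-|P|}$ and $\omega^{-1}n^{2-|P|}$, where $|P|$ is its order, so that the total weight on each arc is $1\pm\delta$.
\item[{\bf K3.}] Given a part $Y$ and at most $h$ distinct vertices, each with a colour and direction permitted for an arc between it and $Y$, at least $\omega n$ vertices of $Y$ are joined to all of them as prescribed.
\end{itemize}
\end{theorem}

\subsection{Existence of a fractional tiling}

A tile is \emph{proper} if none of its corners joins the exit of a segment other than a strand to the entry of the same segment. Let $|P|$ be the order of a tile $P$ as a subgraph of $J$. This is $k+2$ for a $k$-cycle and $\ell+1$ for a path. The \emph{load} on a resource is the total weight that uses it.

\begin{lemma}\label{fractional}
The proper tiles have weights $w(P)=\Theta_\ell(v^{2-|P|})$ such that every resource has load $1+o(1)$.
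\end{lemma}

\begin{proof}
For each token from $U_{f,k}$ we generate a random closed walk of length $k$. For each request $(f,y)$ we generate a random walk of length $\ell$ from $y$ to $y^*$. To do so, cut the walk in a fixed way into \emph{stretches} of lengths $3$, $4$ or $5$; a closed walk of length at most $5$ is one stretch. Choose the cut vertices, other than $y$ and $y^*$, independently and uniformly from $X_f$. Then fill the stretches independently, each with a uniformly random directed walk $x_0x_1\dots x_m$ of $D$ that joins its cut vertices and has its interior in $X_f$.

When $k=3$ we allow only proper triangles. This excludes $O(\eps v)$ triangles on each arc $xy$, since the third vertex is either determined by a segment at $x$ or $y$, or is joined to $y$ by a used edge.

The weight of a filling is its probability, including the choice of its cut vertices. Thus the load on an arc or spoke is its expected number of uses. Counting walks one vertex at a time by T1 and P1, we find that a stretch of length $m$ has $(1+O(\eps))\rho^m|X_f|^{m-1}$ fillings, whatever its cut vertices. If the cut vertices are random, the same count shows that each vertex of the stretch is uniform on $X_f$, and each step is uniform on the arcs of $D[X_f]$, up to a factor $1+O(\eps)$.

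There are $O(\eps v)$ stretches with a fixed end in each bundle and at each vertex, and they contribute $O(\eps)$ to any load. So by P3 each spoke has load $1+O(\eps)$. By T2, each arc $xy$ has load
\[\sum_{f:\ x,y\in X_f}\frac1{\rho s_f}+O(\eps)=\sum_f\frac{s_f}{\rho v^2}+O(\eps)=\frac dv+O(\eps)=1+O(\eps).\]
We now make these loads exactly $1$. We only move weight between fillings of one stretch that differ in $x_1$ and $x_2$, so the distribution of the cut vertices does not change.

\emph{Spokes.} Let $e_f(x)$ be $1$ minus the load on $(f,x)$. Then $e_f(x)=O(\eps)$, and $\sum_xe_f(x)=0$ by P3. For $x,x'\in X_f$, consider the fillings in $f$ that have $x_1=x$ and remain allowed when $x_1$ is changed to $x'$. By T1 and P1 they have total weight $\Omega(1)$. Move the signed amount $e_f(x')/|X_f|$ from them to the changed fillings, in proportion to their original weights. Doing this for all ordered pairs makes every spoke load $1$. Each filling is involved in at most $2v$ moves, so its weight changes by a factor $1+O(\eps)$.

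\emph{Arcs.} Now let $e(xy)=O(\eps)$ be $1$ minus the load on $xy$. By P2, $e$ sums to zero over the arcs leaving any vertex, and over the arcs entering any vertex. Treat arcs as basis vectors, and when all four arcs lie in $D$ write
\[[x,x';y,y']=xy-x'y-xy'+x'y'.\]
For an arc $xy$, choose in turn, uniformly at random,
\begin{gather*}
a\in V,\qquad b\in N^+(a),\qquad y'\in N^+(x)\cap N^+(a),\\
x'\in N^-(y)\cap N^-(b),\qquad u\in N^+(x)\cap N^+(x')\cap N^+(a).
\end{gather*}
Each of these sets, taken in $D$, has size $\Omega(v)$, and
\[[x,x';y,u]+[x',a;b,u]+[a,x;y',u]=xy+(x'b-x'y)+(ay'-xy')-ab.\]
The expectation of each of the last three terms depends on at most one of $x$ and $y$. So if we take expectations, multiply by $e(xy)$ and sum over all arcs, the right side becomes $e$. Each choice of the seven vertices contributes $O(\eps v^{-5})$. Hence $e$ is a combination of brackets with coefficients $O(\eps v^{-2})$.

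For a non-zero bracket $[x,x';y,y']$, consider the fillings with $x_1x_2=xy$ that remain allowed when this arc is replaced by any of the other three. By T2 and P1, $\Omega(v)$ sets $X_f$ contain all four vertices. By T1 and P1 each of these bundles contributes weight $\Omega(1/v)$, so the total weight is $\Omega(1)$. Spread the coefficient of the bracket over these fillings in proportion to their original weights, and apply it to their four versions with the signs in the bracket. Only the loads of the four arcs change. Each filling is involved with $O(v^2)$ brackets, so its weight again changes by a factor $1+O(\eps)$.

Fill the stretches independently using the corrected distributions, and let $w(P)$ be the probability that the token or request of $P$ generates $P$. Then $w(P)=\Theta_\ell(v^{2-|P|})$. Finally discard the outcomes that are not proper tiles. Given one resource, repeating a block or closing a segment costs one free choice of a vertex, and so accounts for load $O_\ell(1/v)$. The only exception would be the corner opposite a given arc in a triangle, and improper triangles were excluded at the start.
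\end{proof}

\subsection{Increasing tilings}

Give each segment that is not a strand an independent uniformly random \emph{label} from $\{1,\dots,r\}$, and give this label to both its contacts. Give the exit of each strand the label $0$ and its entry the label $r+1$. The same labels are used for both classes. A tile is \emph{increasing} if at each of its corners the exit has a smaller label than the entry. Increasing tiles are proper. The \emph{colour} of a resource is its shape together with the labels of its contacts.

\begin{lemma}\label{labels}
With high probability, for each class, $J$ satisfies {\rm K3} with $n=3v$ and $\omega=\Omega^*(1)$, and the increasing tiles have weights $w'(P)=\Theta^*(v^{2-|P|})$ giving every resource load $1+o(1)$.
\end{lemma}

\begin{proof}
The first statement follows from P4 and the Chernoff bound.

Say that an arc or request $e$ is \emph{isolated} in a tile if the tile joins both contacts of $e$ to live contacts. By P4 we can extend $e$, one vertex at a time, to at least $(\omega_1v/2)^{|P|-2}$ tiles $P$ of some type in which $e$ is isolated and all other arcs have only live contacts. These tiles are proper. So the tiles in which $e$ is isolated have total weight at least some $\eta=\eta(\ell,\beta)\in(0,1)$, which does not depend on $r$.

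As $1/r\ll\eta$, there is a probability distribution $\kappa$ on $\{(a,b):1\leq a<b\leq r\}$ with full support whose marginals are at most $(1+\eta/4)/r$ everywhere. Indeed, put almost all the mass uniformly on the pairs $(a,a+1)$.

For each proper tile $P$ define a distribution $\mu_P$ on labellings of its non-live contacts, by making the following choices independently.
\begin{itemize}
\item Two non-live contacts joined by a corner get the distribution $\kappa$, the exit first.
\item The non-live contacts of an isolated resource $e$ get a distribution $\nu_e$, specified below.
\item Every other non-live contact gets a uniform label.
\end{itemize}
If $e$ is not isolated in $P$, the density of its labels under $\mu_P$, relative to the uniform distribution, is at most $(1+\eta/4)^2$. Let $\lambda_e=1+o(1)$ be the load of $w$ on $e$. Then
\[(\lambda_e-\eta)(1+\eta/4)^2\leq\lambda_e-\eta/4.\]
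So we may choose $\nu_e$, with density at least $\eta/5$, to make up the difference: the $w$-weighted average over all $P\ni e$ of the distribution of the labels of $e$ is then exactly uniform. The choices for different resources do not interact.

If $P$ has $j$ non-live contacts, put
\[w'(P)=w(P)\,r^j\,\mu_P(\text{the actual labels of these contacts}).\]
This is $\Theta^*(v^{2-|P|})$ if $P$ is increasing, and zero otherwise. Since $P$ is proper, these $j$ contacts belong to distinct segments, so their actual labels are independent. Hence, given the labels of a resource $e$ (if it has any), the expected load of $w'$ on $e$ is $\lambda_e$.

Changing one further label affects only tiles containing one of two resources. The tiles containing $e$ and another resource $e'$ have total weight $O^*(1/v)$ if $e$ and $e'$ meet in $J$, and $O^*(1/v^2)$ otherwise. There are $O(v)$ resources of the first sort and $O(v^2)$ of the second. So the squares of the possible changes sum to $O^*(1/v)$. By McDiarmid's bounded differences inequality, with high probability every load is within $v^{-1/3}$ of $\lambda_e$.
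\end{proof}

\begin{proof}[Proof of Theorem~\ref{complete}]
Fix labels as in Lemma~\ref{labels}, and fix a class. Let $\mathcal H$ consist of all coloured graphs that have the form of an increasing tile, over all choices of group, type in its profile, kinds and labels. Their copies in $J$ are exactly the increasing tiles. We apply Theorem~\ref{keevash} with $n=3v$ and $q=2^{2L}$. Only K1 remains to be checked.

Any unlabelled tile becomes increasing when all contacts on its arcs are made live. It stays increasing if we then relabel arbitrarily either its request or one arc not incident with a request. So each lattice in K1 contains the difference of any two of its coordinate vectors that differ only in labels. We may therefore ignore the labels, including whether contacts are live.

By P2, the resources at a block split into triples. Each triple consists of an arc in, an arc out and a spoke at one vertex, or of an arc out of $y$, an arc into $y^*$ and a request. By P3, the resources at a bundle split into sets consisting of a token and $k$ spokes, or a request and $\ell-1$ spokes. The resources at a point of $U$ are single tokens. Each of these sets has the degree vector of a vertex in a member of $\mathcal H$. This proves the condition on degree vectors.

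For the total counts, take one member of $\mathcal H$ for each of the sets at the bundles. Together they match $J$ on all spokes, requests and tokens. The discrepancy on arcs is a $3\times3$ integer matrix, indexed by the kinds of tail and head. By P2 its row and column sums are zero. It is therefore an integer combination of matrices $E_{ij}-E_{i'j}-E_{ij'}+E_{i'j'}$. Each of these is the alternating sum of four members that differ only in the kinds of two consecutive vertices. So K1 holds.

Thus each class has a tiling by increasing tiles. In the completed links every cycle is a union of segments. If a cycle contained no strand, the labels would increase strictly all the way round it, which is impossible.
\end{proof}

\section{Embeddings with prescribed faces}\label{finish}

We can now prove the two existence theorems.

\begin{proof}[Proof of Theorem~\ref{main}]
Take tilings as in Theorem~\ref{complete}. The resulting directed cycles realise the lists, and this stays true when switches or the twister are performed.

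Treat $z_1,\dots,z_v$ in turn. At $z_i$, for $s=1,\dots,T-1$, perform $g_{i,s}$ if its two corners at $z_i$ currently lie on different cycles of the link. We claim that this leaves a single cycle.

By S1, earlier steps have only rearranged the interiors of other segments at $z_i$ and crossed strands $1$ and $2$. These crossings come in the same order on both strands, and before the corners of the $g_{i,s}$. So when we reach $z_i$, every cycle of its link contains a corner of some $g_{i,s}$. Our steps at $z_i$ only merge cycles. Afterwards the two corners of each $g_{i,s}$ lie on one cycle, and a wire joins a corner of $g_{i,s}$ to a corner of $g_{i,s+1}$. This proves the claim.

By S1 a finished link stays a single cycle, except that the switches $g_{v,s}$ cross strands $1$ and $2$ at $z_1$. If an even number of them is performed, the link of $z_1$ remains a single cycle. Otherwise it splits into two cycles, each containing one segment of the twister.

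In the second case, splitting $z_1$ gives a union of orientable closed surfaces with Euler characteristic $v+1-dv/2+t$. This number must be even. So if $v-dv/2+t$ is even, we are in the first case and have an orientable embedding. The converse is Lemma~\ref{necessary}.

For a non-orientable embedding, perform the twister in either case. Twisting two segments of one directed cycle leaves one cycle, and twisting segments of two different cycles merges them. By S2, every link is now a single cycle, so we have an embedding.

Let $Z$ be the vertex set of the twister, and let each face keep the direction it had before. Two faces sharing an edge with an end outside $Z$ still traverse it in opposite directions. Suppose that the surface is orientable. As $G-Z$ is connected, one of its orientations agrees with the direction of every face having a vertex outside $Z$.

Now delete the two twister segments from the old link of $z_1$. This leaves two directed paths, and the new link runs through one of them forwards and the other backwards. Each contains a corner of a switch, whose face has a vertex outside $Z$. These two faces induce opposite rotations at $z_1$, a contradiction.
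\end{proof}

\begin{proof}[Proof of Theorem~\ref{spectrum}]
Apply Theorem~\ref{main}(b) to $K_v$. Take every member of both lists to be a $k$-cycle or, if $k$ divides $v$, a union of $v/k$ disjoint $k$-cycles. Here $t$ is even and $v$ is odd. So $v-\binom v2+t$ is even exactly when $v\equiv3\pmod4$.
\end{proof}

The next example shows that one cannot prescribe the two systems themselves, even up to isomorphism.

\begin{example}\label{pairs}
Let $v=8m+1$. Take a special point and $m$ octets, each split into four pairs. Put a $4$-cycle system of order $9$ on each octet together with the special point. Add the cycle $(x,y,x',y')$ for all pairs $\{x,x'\}$ and $\{y,y'\}$ in different octets. Let $\mathcal B$ be any relabelling of this system.

To define $\mathcal A$, start from the same construction and let $R$ be the union of six octets. For each pair $\{x,x'\}$ outside $R$ choose a perfect matching $M_x=M_{x'}$ of $R$, and use it in place of the pairs of $R$ in the cycles through $x$ and $x'$. For large $m$ we can let every perfect matching of $R$ occur.

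The pairs of $\mathcal B$, together with the pairs of $\mathcal A$ outside $R$, form a multigraph of maximum degree $2$. Its paths end only in $R$ or at the two special points, so at least $23$ of them join two points of $R$. Choose $x$, not the special point of $\mathcal B$, such that $M_x$ closes each of these paths into a cycle. At most $16$ of the cycles meet the octet of $x$ in $\mathcal A$ or in $\mathcal B$. All the others lie in the link of $x$, which is therefore disconnected. So $\mathcal A$ and $\mathcal B$ biembed in no surface.
\end{example}

\section{The number of non-isomorphic embeddings}\label{number}

We count by choosing an almost complete tiling and then completing it, as is done for designs in \cite{K3}. We need the following case of a theorem of Ehard, Glock and Joos.

\begin{theorem}{\rm\cite{EGJ}}\label{matching}
For each $s\geq2$ there is $\zeta>0$ such that the following holds for large $\Delta$. Let an $s$-uniform hypergraph with edge set $E$ have degrees at most $\Delta$, codegrees at most $\Delta^{1/2}$, and at most $\exp(\Delta^{\zeta^2})$ edges. Given at most $\exp(\Delta^{\zeta^2})$ non-negative weight functions $g$ on $E$ with $g(E)\geq\Delta^{3/2}\max g$, there is a matching $M$ with $g(M)=(1\pm\Delta^{-\zeta})g(E)/\Delta$ for each $g$.
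\end{theorem}

\begin{lemma}\label{many}
Each class has at least $v^{\rho dv-O(\eps v^2)}$ tilings by increasing tiles.
\end{lemma}

\begin{proof}
Put $\theta=\eps/L$, and let $\|P\|$ be the number of resources in a tile $P$. Put each resource into a set $R$ independently with probability $\theta$. The concentration argument in Lemma~\ref{labels} shows that we can fix $R$ with the following properties. Condition K3 holds within $R$ and within its complement, with a smaller $\omega$. For every resource $e$, the increasing tiles through $e$ whose other resources lie in $R$ have total weight $1+o(1)$ under $w'(P)\theta^{1-\|P\|}$. The same holds for the complement of $R$, with $1-\theta$ in place of $\theta$.

Now \emph{select} each increasing tile disjoint from $R$ independently with probability
\[v^\eps w'(P)(1-\theta)^{1-\|P\|}=O^*(v^{\eps+2-|P|}).\]
With high probability each resource outside $R$ lies in $(1+o(1))v^\eps$ selected tiles, and any two lie in at most $\log v$. Make this hypergraph uniform by adding private points to the tiles. Apply Theorem~\ref{matching} with one function for each non-isolated vertex of $J$, counting the resources of a tile at that vertex. We obtain disjoint selected tiles which, at each vertex of $J$, cover all but $o(v)$ of the resources outside $R$.

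The uncovered resources satisfy K1, since we removed whole tiles, and K3, since they include $R$. They satisfy K2 with the weights $w'(P)\theta^{1-\|P\|}$, because the tiles through $e$ using another uncovered resource outside $R$ have total weight $o(1)$. By Theorem~\ref{keevash} they have an increasing tiling. So with high probability some increasing tiling of $J$ has all but $O(\theta v^2)$ of its tiles selected.

Every tiling has at most $v^2$ tiles, and by P3 it satisfies
\[\sum_P(|P|-2)=\sum_f|X_f|=\rho dv-O(\eps v^2).\]
Hence a given tiling has all but $O(\theta v^2)$ of its tiles selected with probability at most
\[e^{O^*(v^2)}\,v^{-\rho dv+O(\eps v^2)+O(L\theta v^2)}=v^{-\rho dv+O(\eps v^2)}.\]
The lemma follows from the union bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{count}]
Here $d=v-1$. By Lemma~\ref{many} there are at least $v^{v^2-O(\eps v^2)}$ choices of increasing tilings for the classes. Section~\ref{finish} turns each choice into an embedding of the required kind. We can recover the tilings from the faces if we know which switches were performed, together with the direction, bundle and token (if any) of each face. There are at most $2^{O(v^2)}v^{2t}$ possibilities for these data. An isomorphism class contains at most $v!$ sets of faces. This gives at least $v^{v^2-2t-O(\eps v^2)}$ non-isomorphic embeddings, and $\eps$ may be taken arbitrarily small.

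For the upper bound, let $t_k$ be the number of faces of length $k$. Listing the vertices of the faces in order of length shows that there are at most $v^{v^2}/\prod_kt_k!$ sets of faces. Since $t_k\leq v^2$,
\[\log t_k!\geq t_k\log(t_k/e)\geq2t_k\log v-2v^2.\]
Apply this for $k\leq\sqrt{\log v}$. Only $o(v^2)$ faces are longer, so $\prod_kt_k!\geq v^{2t-o(v^2)}$, as required.
\end{proof}

\end{document}
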